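\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\newcommand{\sav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sG}{\mathsf{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\title{\bf Entanglement thermodynamics\\ of rotating and charged black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical studies of a radially discretized scalar field in spherically
symmetric spacetimes indicate that its entanglement entropy and entanglement
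energy measure the area and the Komar energy of a horizon. We prove both laws
for static and for rotating horizons of any shape, including the subextremal
Kerr-Newman family, with a field that may be massive and charged. We also
prove two new laws: the entanglement angular momentum measures the Komar
angular momentum of the horizon, and the entanglement charge has a finite
continuum limit proportional to the charge of the hole. All coefficients are
explicit positive integrals which do not depend on the background. The ratio
of the entanglement temperature to the Hawking temperature therefore has a
universal limit. In the case where this limit has been conjectured to be one,
we show that it is larger.
\end{abstract}

\section{Introduction}

The thermodynamics of a stationary black hole~\cite{BH,BCH} involves four
quantities which can be read off from its horizon. They are the area $A_H$,
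the product $\kappa A_H$ with the surface gravity, the Komar angular momentum
$J_H$ and the charge $Q_H$. In units $G=\hbar=c=1$ the entropy, the
temperature and the Komar mass of the horizon are
\begin{equation}
 S_{BH}=\frac{A_H}{4}\ ,\qquad T_{BH}=\frac{\kappa}{2\pi}\ ,\qquad
 M_H=\frac{\kappa A_H}{4\pi}+2\Omega_HJ_H\ , \label{eq:BH}
\end{equation}
where $\Omega_H$ is the angular velocity.

Entanglement of quantum fields was proposed as the origin of $S_{BH}$ in
Ref.~\cite{BKLS}. Mukohyama, Seriu and Kodama~\cite{MSK1,MSK2,MSK} added an
entanglement energy to this picture. They put a scalar field on a radial
lattice of spacing $a$ and divided it a few sites away from the horizon. For
Schwarzschild and Reissner-Nordstr\"om holes their numerical results amount
to $S_{ent}\propto A_H/a^2$ and $E_{ent}\propto\kappa A_H/a^2$. They left two
problems open~\cite{MSK}: the entanglement charge of a charged field, and the
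Kerr spacetime with its entanglement angular momentum.

Chandran and Shankaranarayanan~\cite{CS} found the same scaling for further
spherical horizons, identified $E_{ent}$ with a multiple of the Komar energy,
and obtained $T_{ent}\simeq1.26\,T_{BH}$ in each case. Belfiglio, Chandran,
Luongo and Mancini~\cite{BCLM} treated regular black holes. They argued for
universality from the near-horizon form of the Hamiltonian, and conjectured
that $T_{ent}/T_{BH}\to1$ when $a\to0$ and the number of sites grows. These
works rest on numerical calculations with a neutral field and spherical
symmetry. For rotating holes there are continuum calculations for thermal
states by brick-wall and heat-kernel methods~\cite{rotating}, and the
renormalized current of a charged field has also been studied~\cite{KZ}.
They concern other states and observables than those considered here.

We solve both problems of Ref.~\cite{MSK} by proving
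\begin{equation}
\begin{aligned}
 a^2S_{ent}&\to c_S\,A_H\ ,&\qquad a^2E_{ent}&\to c_E\,\kappa A_H\ ,\\
 a^2J_{ent}&\to c_J\,J_H\ ,&\qquad Q_{ent}&\to c_Q\,e^2Q_H\ ,
\end{aligned}\label{eq:main}
\end{equation}
where $e$ is the charge of the field. We use neither separation of variables
nor a near-horizon approximation, and the outer boundary may stay at a fixed
proper distance as $a\to0$. Sections 2 and 3 define the model, Section 4
gives the constants, Section 5 proves (\ref{eq:main}), and Section 6 treats
the Kerr-Newman family and the temperature.

\section{Basic ingredients}

Let $H=H_1+H_2+H_{int}$ be the Hamiltonian of a system divided into an inner
part $1$ and an outer part $2$. Brackets denote expectation values in the
ground state of $H$, and $\rho_{1,2}$ are its reduced density operators. We
put $S_{ent}=-\Tr\rho_1\ln\rho_1$, and we treat all four energies of
Ref.~\cite{MSK}:
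\begin{equation}
\begin{aligned}
 E^{(1)}_{ent}&=\langle:\!H_1\!:\rangle\ ,&
 E^{(3)}_{ent}&=E^{(1)}_{ent}+E^{(2)}_{ent}\ ,\\
 E^{(2)}_{ent}&=\langle:\!H_2\!:\rangle\ ,\qquad&
 E^{(4)}_{ent}&=\Tr[(\rho_1\otimes\rho_2):\!H\!:]\ .
\end{aligned}
\end{equation}
Each Hamiltonian is normal ordered with respect to its own ground state.

The angular momentum $J_1+J_2$ and the charge $Q_1+Q_2$ of the field contain
no interaction term, and both vanish in the ground state. What can be
non-zero is the amount displaced outwards across the boundary. Accordingly we
define
\begin{equation}
 J_{ent}=-\langle:\!J_1\!:\rangle\ ,\qquad Q_{ent}=-\langle:\!Q_1\!:\rangle\ .
\end{equation}

\section{Discretized theory of a charged scalar field}

Let $\Sigma$ be a closed connected surface with coordinates $\theta$, and let
$\rho\in[0,L]$ be the proper distance from the horizon. In co-rotating
coordinates we take the metric and the vector potential to be
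\begin{equation}
\begin{aligned}
 ds^2&=-\kappa^2\rho^2f^2dt^2+d\rho^2
  +\big|d\theta+\tfrac12\kappa\rho^2w\,\eta\,dt\big|_\gamma^2\ ,\\
 A&=\tfrac12\kappa\rho^2u\,dt+\cA\ .
\end{aligned}\label{eq:metric}
\end{equation}
Here $\kappa>0$, the functions $f>0$, $w$, $u$ are smooth on
$[0,L]\times\Sigma$, and $f=1$ at $\rho=0$. The metric $\gamma$ and the
one-form $\cA$ on $\Sigma$ depend smoothly on $\rho$. All of these are
invariant under the axial vector field $\eta$ on $\Sigma$. We allow $\eta=0$,
so a static background needs no spatial symmetry. No field equations are
imposed. With $dA$ the area element at $\rho=0$, the Komar and Gauss
integrals over the horizon are
\begin{equation}
 J_H=\frac1{16\pi}\oint w|\eta|^2dA\ ,\qquad Q_H=\frac1{4\pi}\oint u\,dA\ .
 \label{eq:JQ}
\end{equation}

The matter is a minimally coupled complex scalar of mass $\mu$ and charge
$e$. For a real field one sets $e=0$ and halves $S_{ent}$, $E_{ent}$ and
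$J_{ent}$. We keep the field on the shells
\begin{equation}
 \rho=ar_j\ ,\qquad r_j=j-\tfrac12+\delta\ ,\qquad j=1,\dots,m\ ,
\end{equation}
with $\phi_0=\phi_{m+1}=0$ and $(m+1)a\le L$. The offset
$\delta\in[0,\frac12]$ equals $0$ in Ref.~\cite{MSK} and $\frac12$ in
Ref.~\cite{BCLM}. The inner part consists of the shells $j\le n$.

Put $\ell=-i\eta\cdot\nabla$ and
$\varsigma=(\det\gamma/\det\gamma|_{\rho=0})^{1/2}$. On
$\bigoplus_jL^2(\Sigma,dA)$ define operators $K$, $B$, $V$ by
\begin{align}
 K_j&=\frac{\varsigma}{r_jf}\ ,\qquad
 B_j=\tfrac12a^2r_j^2\,[\,eu+w(\ell-e\,\eta\cdot\cA)\,]\ ,\nonumber\\
 (\phi,V\phi)&=\sum_{j=0}^m\oint T_j|\phi_{j+1}-\phi_j|^2dA\label{eq:KBV}\\
 &\quad+a^2\sum_{j=1}^mr_j\oint f\varsigma
 \left(|(\nabla-ie\cA)\phi_j|_\gamma^2+\mu^2|\phi_j|^2\right)dA\ .\nonumber
\end{align}
The coefficients are evaluated at $\rho=ar_j$, except that
$T_j=r_{j+1/2}f\varsigma$ is evaluated at $\rho=ar_{j+1/2}$. The operators
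$K$ and $B$ are diagonal in $j$ and commute, and $\ell$ commutes with $K$,
$B$ and $V$. For $Z=(\phi,p)$, with $p$ the canonical momentum, the midpoint
rule turns the Killing energy into
\begin{equation}
 H=\kappa Z^\dagger hZ\ ,\qquad
 h=\begin{pmatrix}V&-iB\\ iB&K^{-1}\end{pmatrix},\qquad
 [Z,Z^\dagger]=\sigma=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\end{equation}
The charge is $eZ^\dagger\sigma Z$, the angular momentum is
$Z^\dagger\sigma\ell Z$, and
$H_{int}=-\kappa(\phi_n,T_n\phi_{n+1})+\mbox{h.c.}$

To have a ground state we assume that, for some $c>0$ independent of $a$ and
$m$,
\begin{equation}
 KB^2\le(1-c)V\ . \label{eq:stab}
\end{equation}
For $e=0$ this follows directly from (\ref{eq:KBV}) whenever $\partial_t$ is
timelike in $0<\rho\le L$. For any $e$ it holds when $L$ is small enough, as
the proof of Lemma~\ref{lem:coer} shows. Confining the field by a mirror is
the usual remedy for superradiance~\cite{mirror}.

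We now express all the variables through one Green function. The equation of
motion is $i\dot Z=\kappa\sigma hZ$, so the ground-state covariance
$C=\frac12\langle\{Z,Z^\dagger\}\rangle$ is
\begin{equation}
 C=\tfrac12\sgn(\sigma h)\sigma
  =\lim_{s_0\to\infty}\int_{-s_0}^{s_0}\frac{ds}{2\pi}\,(h-is\sigma)^{-1}\ .
 \label{eq:C}
\end{equation}
With $z=s-iB$, $P=V+Kz^2$ and $G=P^{-1}$, block inversion gives
\begin{equation}
 (h-is\sigma)^{-1}=\begin{pmatrix}G&-GzK\\ KzG&K-KzGzK\end{pmatrix}.
\end{equation}
Denote inner blocks by the subscript $in$, and put
\begin{equation}
 g=(P_{in})^{-1}\ ,\qquad \hat G=G_{in}-g=g\,T_nG_{n+1,n+1}T_n\,g\ ,
 \label{eq:Ghat}
\end{equation}
where $T_n$ connects the shells $n$ and $n+1$. If $C_0$ is the ground-state
covariance of $H_1$, then
\begin{equation}
 \hat C=C_{in}-C_0=\int\frac{ds}{2\pi}
 \begin{pmatrix}1\\ Kz\end{pmatrix}\hat G\,\begin{pmatrix}1&-zK\end{pmatrix}.
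 \label{eq:Chat}
\end{equation}
Taking the trace against $h_{in}$, $\sigma$ and $\sigma\ell$, we find
$Q_{ent}=e\cN$ and
\begin{equation}
\begin{gathered}
 E^{(1)}_{ent}=\kappa\int\frac{ds}{2\pi}\Tr[(P_{in}-2sKz)\hat G]\ ,\\
 \cN=\int\frac{ds}{\pi i}\Tr[Kz\hat G]\ ,\qquad
 J_{ent}=\int\frac{ds}{\pi i}\Tr[\ell Kz\hat G]\ .
\end{gathered}\label{eq:ENJ}
\end{equation}
Next let $P^\lambda$ and $G^\lambda$ belong to $H_1+H_2+\lambda H_{int}$,
$0\le\lambda\le1$. In its ground state $-H_{int}$ has the expectation value
\begin{equation}
 I(\lambda)=2\kappa\lambda\int\frac{ds}{2\pi}
 \Tr[T_ng_{nn}T_nG^\lambda_{n+1,n+1}]\ . \label{eq:I}
\end{equation}
Since $H_{int}$ has zero mean in $\rho_1\otimes\rho_2$, and by the
Hellmann-Feynman theorem,
\begin{equation}
 E^{(4)}_{ent}=I(1)\ ,\qquad E^{(3)}_{ent}=I(1)-\int_0^1I(\lambda)\,d\lambda\ .
 \label{eq:E34}
\end{equation}
Finally, let $\nu_k\ge0$ be the eigenvalues of $(2C_{in}\sigma)^2-1$. The
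entropy of a Gaussian state~\cite{HSH} is
\begin{equation}
 S_{ent}=\sum_kF(\nu_k)\ ,\qquad
 F\big(4N(N+1)\big)=(N+1)\ln(N+1)-N\ln N\ . \label{eq:S}
\end{equation}
As in Ref.~\cite{MSK}, the angular modes are not cut off. Equations
(\ref{eq:ENJ})--(\ref{eq:S}) are the corresponding mode sums, and we shall
see that they converge absolutely.

\section{Entanglement thermodynamics in Rindler spacetime}

The constants in (\ref{eq:main}) come from a plane horizon. For a mode of
transverse momentum $\xi/a$, and $v=|\xi|^2$, the operator $P$ with
$B=\mu=0$ becomes the symmetric tridiagonal matrix
\begin{equation}
 \sP_{jj}=\frac{s^2}{r_j}+(2+v)r_j\ ,\qquad \sP_{j,j+1}=-r_{j+1/2}\ .
\end{equation}
For $\delta=0$ this chain also occurs in the corner transfer matrix of
coupled oscillators~\cite{PC}. Write $\sG=\sP^{-1}$. Let $x$ and $y$ be
$r_{n+1/2}$ times the entries of $(\sP_{in})^{-1}$ and $(\sP_{out})^{-1}$
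adjacent to the boundary. They are the continued fractions
\begin{equation}
 x=\cfrac{r_{n+1/2}}{\sP_{nn}-\cfrac{r_{n-1/2}^2}{\sP_{n-1,n-1}-\cdots}}\ ,
 \qquad
 y=\cfrac{r_{n+1/2}}{\sP_{n+1,n+1}-\cfrac{r_{n+3/2}^2}{\sP_{n+2,n+2}-\cdots}}\ ,
\end{equation}
which end at the sites $1$ and $m$, and
$r_{n+1/2}\sG_{n+1,n+1}=y/(1-xy)$. We abbreviate
\[
 \sav{\,\cdots}=\int\frac{d^2\xi}{(2\pi)^2}\int\frac{ds}{2\pi}\cdots
 =\frac1{8\pi^2}\int_0^\infty dv\int_{-\infty}^\infty ds\cdots\ .
\]
Let $W=(r^{1/2}\sP|_{s=0}\,r^{1/2})^{1/2}$, where $r=\mathrm{diag}(r_j)$.
Summing (\ref{eq:ENJ})--(\ref{eq:S}) over modes gives the coefficients
\begin{equation}
\begin{gathered}
 c_S=\frac1{2\pi}\int_0^\infty dv\,\tr F\big(W_{in}(W^{-1})_{in}-1\big)\ ,\\
 c_E^{(1)}=\av{\frac{y\,\partial_s(sx)}{1-xy}}\ ,\qquad
 c_E^{(4)}=\av{\frac{2xy}{1-xy}}\ ,\\
 c_E^{(3)}=c_E^{(1)}+c_E^{(2)}=c_E^{(4)}+\sav{\ln(1-xy)}\ .
\end{gathered}\label{eq:cSE}
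\end{equation}

Now switch on $B_j=\frac12\beta r_j^2$ with a constant $\beta$, and let
$q(v,\beta)$ be the value of $\cN$ for one mode. The substitution $s\to-s$
shows that $q$ is odd in $\beta$. To first order
$G=\sG+2is\,\sG KB\sG$. An integration by parts gives
$\int\sG_{jj}ds=\int2s^2\sum_k\sG_{jk}^2/r_k\,ds$. So the part $G_{in}$ of
$\hat G$ contributes
\[
 \frac2\pi\int ds\,s^2\sum_{j\le n}\sum_k\frac{B_k-B_j}{r_jr_k}\,\sG_{jk}^2
\]
to $q$. The terms with $k\le n$ cancel by antisymmetry, and the contribution
of $g$ vanishes for the same reason. Hence
\begin{equation}
 q=\beta\int\frac{ds}{2\pi}\,\varpi+O(\beta^3)\ ,\qquad
 \varpi=2s^2\sum_{j\le n<k}\left(\frac{r_k}{r_j}-\frac{r_j}{r_k}\right)\sG_{jk}^2\ .
 \label{eq:q}
\end{equation}
For $j\le n<k$ we have
$\sG_{jk}=r_{n+1/2}(\sP_{in}^{-1})_{jn}(\sP_{out}^{-1})_{n+1,k}/(1-xy)$, so
the sums are derivatives of $x$ and $y$. The last two coefficients are
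\begin{equation}
 c_Q=4\pi\sav{\varpi}\ ,\qquad c_J=8\pi\sav{v\varpi}\ ,\qquad
 \varpi=s\,\frac{\partial_sx\,\partial_vy-\partial_vx\,\partial_sy}{(1-xy)^2}\ .
 \label{eq:cQJ}
\end{equation}

We shall need the limit $m\to\infty$. The matrix $\sP$ is positive with
non-positive off-diagonal entries, so each $\sG_{jk}$ is positive and
increases with $m$. With $k_0^2=v+s^2/n^2$, dropping positive terms from the
quadratic form of $\sP$ gives
\begin{equation}
 \frac{xy}{1-xy}\le\frac{\mbox{const.}}{k_0^2(1+k_0^2)}\label{eq:dom}
\end{equation}
uniformly in $m$ and $n$. Also $|s\partial_sx|\le2x$. At fixed $n$, the bound
$\sG_{n+1,n+1}=O(k_0^{-2})$ in (\ref{eq:Chat}) gives $\nu_k=O(v^{-2})$
uniformly in $m$. Thus (\ref{eq:cSE}) tends, by dominated convergence, to the
same expressions for the infinite chain. So does (\ref{eq:cQJ}), by monotone
convergence. Finiteness of these last two limits is shown in Section 5.

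All the limits are positive. For $c_E^{(4)}$, $c_Q$ and $c_J$ the integrands
are positive. For each $v>0$ the limiting inner state is mixed, because it is
correlated with site $n+1$; hence $c_S>0$. Finally $H_1$ and $H_2$ have gaps
of at least $\kappa\sqrt v/2$, so that
$\langle:\!H_{1,2}\!:\rangle\ge\frac12\kappa\sqrt v\,(1-\|\rho_1\|)$.

As a check, let $m=\infty$ and $n\to\infty$ at fixed $k_0$. Then $x$ and $y$
tend to the smaller root of $x+1/x=2+k_0^2$. By (\ref{eq:dom}) we may take the
limit under the integrals, which become elementary in the variable $\sqrt x$:
\begin{equation}
 \frac{c_E^{(4)}}n\to\frac2{3\pi^2}\ ,\qquad
 \frac{c_E^{(3)}}n\to\frac{2(11-3\pi)}{9\pi^2}\ .
\end{equation}
For a real field and a Schwarzschild horizon of radius $R_H$ these give
energies of $0.21$ and $0.11$ times $nR_H/a^2$. The numerical values reported
in Ref.~\cite{MSK2} are $0.2$ and $0.1$.

\section{Entanglement thermodynamics in stationary spacetimes}

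\begin{theorem}\label{thm:main}
Fix $n$, $\delta$, $e$, $\mu$ and a background (\ref{eq:metric}) satisfying
(\ref{eq:stab}). Let $a\to0$ and $m\to\infty$ in any way such that
$(m+1)a\le L$. Then the limits (\ref{eq:main}) hold, for each of the four
energies. The constants are (\ref{eq:cSE}) and (\ref{eq:cQJ}) with
$m=\infty$. They are finite and positive, and depend only on $n$ and
$\delta$.
\end{theorem}

We first show that moving the outer wall has a small effect, uniformly in
$a$. We then take $a\to0$ at fixed $m$. The charge is the delicate quantity,
because it is a sum of order one over some $a^{-2}$ modes. Analyticity in the
background fields will supply the necessary cancellations.

Below, $\lesssim$ means $\le$ up to a constant independent of $a$, $m$, $s$
and the auxiliary parameters. We write $\|\cdot\|_p$ for Schatten norms and
use their standard inequalities~\cite{Simon}. With $\Delta$ the Laplacian of
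the horizon, we put
\[
 \langle s\rangle=(1+s^2)^{1/2},\quad D_s=(\langle s\rangle^2-a^2\Delta)^{1/2},
 \quad D=D_0,\quad \Lambda_s=1+\min(\ln m,|s|^{-1})\ .
\]
By Weyl's law the $k$-th eigenvalue of $-\Delta$ is $\gtrsim k$ for
$k=0,1,\dots$, so that
\begin{equation}
 \|D_s^{-1}\|_4^4\lesssim a^{-2}\langle s\rangle^{-2}\ . \label{eq:D4}
\end{equation}

\subsection{Bounds on the Green function}

Write $\partial\phi_j=\phi_{j+1}-\phi_j$ and introduce the norm
\begin{equation}
 \en{\phi}_s^2=\sum_{j=1}^m\left(\frac{s^2}{j}\|\phi_j\|^2
  +j\|\partial\phi_j\|^2+ja^2\|\nabla\phi_j\|^2\right).
\end{equation}
Summing differences inwards from the wall gives
$\|\phi_j\|^2\le\en{\phi}_0^2\sum_{k=j}^mk^{-1}$. It also gives
$\|\phi_j\|^2\le\sum_k\|\partial\phi_k\|(\|\phi_k\|+\|\phi_{k+1}\|)
\lesssim\en{\phi}_s^2/|s|$. Consequently
\begin{equation}
 \sum_jj\|\phi_j\|^2\lesssim m^2\en{\phi}_0^2\ ,\qquad
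 \|D_s\phi_j\|^2\lesssim\Lambda_s\en{\phi}_s^2\quad(j\le n+1)\ .
 \label{eq:poinc}
\end{equation}

We deform the background in (\ref{eq:KBV}) by
\begin{equation}
 (w,\cA,u)\to(\zeta w,\zeta\cA,\zeta^2u)\ .
\end{equation}
The resulting $V(\zeta)$ and $B(\zeta)$ are polynomials in $\zeta$, which we
continue to complex values. With one more complex parameter $\tau$, put
\begin{equation}
 P(s,\tau,\zeta)=V(\zeta)+K\big(s^2-2i\tau B(\zeta)-B(\zeta)^2\big)\ .
\end{equation}
The physical operator is $P(s,s,1)$.

\begin{lemma}\label{lem:coer}
Let $R=ma$. There is $\zeta_0>0$ such that
$\mathrm{Re}\,(\phi,P\phi)\gtrsim\en{\phi}_s^2$ for
\begin{itemize}
\item[(i)] $P=P^\lambda(s)$ with $0\le\lambda\le1$;
\item[(ii)] $P=P(s,\tau,\zeta)$ with $|\zeta|\le\zeta_0/R$ and
$|\tau|\le1+|s|$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|\nabla\phi_j\|\lesssim\|(\nabla-ie\cA)\phi_j\|+\|\phi_j\|$. The
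first bound in (\ref{eq:poinc}) uses only the radial differences, and
$R\le L$. Hence $(\phi,V\phi)\gtrsim\en{\phi}_0^2$. Since
$\mathrm{Re}\,P=V-KB^2+s^2K$, assumption (\ref{eq:stab}) proves (i) for
$\lambda=1$. In general
$P^\lambda=\frac{1+\lambda}2P+\frac{1-\lambda}2UPU$, where $U$ reverses the
sign of the inner shells. So
$\mathrm{Re}\,P^\lambda\ge\frac12\mathrm{Re}\,P$.

For (ii), use $K_j\lesssim1/j$ and
$\|B_j(\zeta)\phi_j\|\lesssim a^2j^2(|\zeta|\|\nabla\phi_j\|+|\zeta|^2\|\phi_j\|)$.
For $|\zeta|R\le1$, the Cauchy-Schwarz inequality and (\ref{eq:poinc}) give
\[
 |(\phi,[V(\zeta)-V(0)]\phi)|+|(\phi,KB(\zeta)^2\phi)|
 +(1+|s|)|(\phi,KB(\zeta)\phi)|\lesssim|\zeta|R\,\en{\phi}_s^2\ .
\]
The claim is clear at $\zeta=0$, so it holds for small $\zeta_0$. The same
estimate at $\zeta=1$ proves (\ref{eq:stab}) for small $L$.
\end{proof}

Let $\mathcal X$ be the space with norm $\en{\cdot}_s$. By the Lax-Milgram
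theorem all these operators have uniformly bounded inverses
$G:\mathcal X^*\to\mathcal X$. From (\ref{eq:poinc}) we get
$\|D_sG_{jk}D_s\|\lesssim\Lambda_s$ for $j,k\le n+1$. Restricting the form to
the inner shells gives $\|D_sgD_s\|\lesssim1$. Then (\ref{eq:Ghat}) and
(\ref{eq:D4}) imply
\begin{equation}
 \|D_s\hat GD_s\|\lesssim\Lambda_s\langle s\rangle^{-4}\ ,\qquad
 \|D_s\hat GD_s\|_1\lesssim a^{-2}\Lambda_s\langle s\rangle^{-2}\ .
 \label{eq:Gbound}
\end{equation}
The trace in (\ref{eq:I}) obeys the second bound too. On the inner shells
$D_s^{-1}P_{in}D_s^{-1}$, $KzD_s^{-1}$, $D_s^{-1}zK$ and $a\ell D_s^{-1}$ are
uniformly bounded. Thus (\ref{eq:ENJ}) and (\ref{eq:I}) converge absolutely.

For the entropy we use the canonical variables $(D^{1/2}\phi,D^{-1/2}p)$ on
the inner shells, which leaves the $\nu_k$ unchanged. In these variables
(\ref{eq:Chat}) and (\ref{eq:Gbound}) give
\begin{equation}
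 \hat C=D^{-1/2}XD^{-1/2}\ ,\qquad \|X\|+a^2\|X\|_1\lesssim\ln m\ .
 \label{eq:X}
\end{equation}
We also have $\|C_0\|\lesssim1$. To see this, let $\mathcal H^k$ have the norm
$\|D^k\phi\|$. For small $a$ the form $h_{in}$ is uniformly equivalent to the
squared norm of $\mathcal H^1\oplus\mathcal H^0$, and $\sigma h_{in}$ is
self-adjoint with respect to it. So $\sgn(\sigma h_{in})$ is uniformly
bounded on that space. By duality it is bounded on
$\mathcal H^0\oplus\mathcal H^{-1}$, and by interpolation on
$\mathcal H^{1/2}\oplus\mathcal H^{-1/2}$, as claimed.

Put $\Gamma_0=2C_0\sigma$ and $\hat\Gamma=2\hat C\sigma$. Since
$\Gamma_0^2=1$,
\begin{equation}
 (2C_{in}\sigma)^2-1=\Gamma_0\hat\Gamma+\hat\Gamma\Gamma_0+\hat\Gamma^2\ .
 \label{eq:Gamma}
\end{equation}
H\"older's inequality gives $\|\hat C\|_{4/5}\le\|D^{-1/2}\|_8^2\|X\|_1$.
With Weyl's inequality between eigenvalues and singular values we conclude
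that
\begin{equation}
 \max_k\nu_k+a^2\sum_k\nu_k^{4/5}\lesssim\ln^2m\ . \label{eq:nu}
\end{equation}

\subsection{Dependence on the outer wall}

We compare walls at $m$ and $m'$, where $m$ is large and $m\le m'\le2m$.
Primes refer to the larger system, $R=m'a$, and $G$ is extended by zero.

\begin{lemma}\label{lem:wall}
There is $c>0$ such that, with $\epsilon=c\min(1,|s|)$, the operators of
Lemma~\ref{lem:coer} satisfy
\[
 \|\ell^{\,d}D_s(G'-G)_{jk}D_s\|_1\lesssim
 R^{-2-d}\Lambda_s\,m^{-\epsilon}\langle s\rangle^{-2}
 \qquad(d=0,1;\ \ j,k\le n+1)\ .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a function of $j$ which falls from $1$ to $0$ inside $[m/2,m]$,
with $|\partial\chi|\lesssim1/m$. Only the radial couplings fail to commute
with it:
\begin{equation}
 (\psi,[P,\chi]\phi)=\sum_j\partial\chi_j
 \big[(\partial\psi_j,T_j\phi_j)-(\psi_j,T_j\partial\phi_j)\big]\ .
 \label{eq:comm}
\end{equation}
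Let $\mathcal E\phi$ be $m^{-1/2}$ times the restriction of
$\phi\in\mathcal X$ to $j\ge m/2$, measured in $\bigoplus_jL^2$. By
(\ref{eq:comm}), $[P,\chi]:\mathcal X\to\mathcal X^*$ has the form
$O_1\mathcal E+\mathcal E^*O_2$ with uniformly bounded $O_{1,2}$ that commute
with $\ell$.

The definition of the norm and (\ref{eq:poinc}) give
$\|\mathcal E\|\lesssim\langle s\rangle^{-1}$ and
$\|\mathcal E\ell\|\lesssim R^{-1}$. On $m/2\le j\le m'$ the form
$\sum|\partial\phi_j|^2$, with $\phi_{m'+1}=0$, has eigenvalues
$\gtrsim l^2/m^2$, $l\ge1$. By the min-max principle,
\[
 \|\mathcal E\|_4^4\lesssim\sum_{l\ge1}\sum_{k\ge0}(l^2+R^2k)^{-2}\lesssim R^{-2}\ .
\]
Thus
\begin{equation}
 \|[P,\chi]\|\lesssim\langle s\rangle^{-1},\qquad
 \|[P,\chi]\ell\|\lesssim R^{-1},\qquad
 \|[P,\chi]\|_4^4\lesssim R^{-2}\ . \label{eq:three}
\end{equation}

To gain a power of $m$ we use the method of Combes and Thomas~\cite{CT}, with
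the weight $\omega_j=\max(j,n+1)^\epsilon$. If
$\alpha_j=\omega_{j+1}/\omega_j$, the form of $P-\omega^{-1}P\omega$ is
\begin{multline*}
 \sum_{j>n}\big[(\alpha_j^{-1}-1)(\partial\psi_j,T_j\phi_j)
 +(\alpha_j-1)(\psi_j,T_j\partial\phi_j)\\
 +(\alpha_j+\alpha_j^{-1}-2)(\psi_j,T_j\phi_j)\big]\ .
\end{multline*}
Since $|\alpha_j^{\pm1}-1|\lesssim\epsilon/j$, this is
$\lesssim(\epsilon/|s|+\epsilon^2/s^2)\en{\psi}_s\en{\phi}_s$. For small $c$
the operator $\omega^{-1}P\omega$ is therefore still coercive, and
$\omega^{-1}G'\omega$ is uniformly bounded. By (\ref{eq:comm}) we also have
$\|\omega^{-1}[P,\chi]\|\lesssim m^{-\epsilon}$. Let $\Pi$ restrict $\phi$ to
$j\le n+1$ and apply $D_s$. Then $\|\Pi\|^2\lesssim\Lambda_s$ and
\begin{equation}
 \|\Pi G'[P,\chi]\|\lesssim\Lambda_s^{1/2}m^{-\epsilon}\ . \label{eq:CT}
\end{equation}

Now $P(G'-G)$ vanishes on the shells $j\le m$, so
$\chi(G'-G)=G'[P,\chi](G'-G)$. Choose eight such functions $\chi^{(i)}$, each
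equal to one on the shells where the preceding one varies. Iteration gives
\[
 \Pi(G'-G)\Pi^*=\Pi\,G'[P,\chi^{(1)}]\cdots G'[P,\chi^{(8)}]\,(G'-G)\Pi^*\ .
\]
Use (\ref{eq:CT}) for the first commutator. By (\ref{eq:three}), the next
four give $R^{-2}$ in trace norm, two more give $\langle s\rangle^{-2}$, and
the last absorbs $\ell^{\,d}$.
\end{proof}

\begin{lemma}\label{lem:step}
The changes of $a^2S_{ent}$, $a^2E_{ent}$ and $a^2J_{ent}$ are
$\lesssim m^{-1/2}$. The change of $\cN$ is $\lesssim(\ln m)^{-2}$ if
$R\le\zeta_0$, and $\lesssim(\ln m)^{-1}$ otherwise.
\end{lemma}

\begin{proof}
Note that $g$ and $C_0$ do not depend on the wall.

{\it Energy.} Lemma~\ref{lem:wall}, inserted in
(\ref{eq:ENJ})--(\ref{eq:E34}), bounds the change of $a^2E_{ent}$ by
$a^2R^{-2}\ln m\le m^{-2}\ln m$.

{\it Entropy.} In the same way $a^2\|C_{in}'-C_{in}\|_1\lesssim m^{-2}\ln m$
in the variables of (\ref{eq:X}). The uncertainty relation
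$C_{in}\ge\pm\sigma/2$ implies
$\|C_{in}^{-1}\|\le4\|C_{in}\|\lesssim\ln m$. On operators bounded below by
$c>0$ the square root is Lipschitz in trace norm, with constant
$1/(2\sqrt c)$. The $\nu_k$ are the eigenvalues of the self-adjoint operator
$4C_{in}^{1/2}\sigma C_{in}\sigma C_{in}^{1/2}-1$. If they are listed in
decreasing order, Lidskii's inequality bounds $a^2\sum|\nu_k'-\nu_k|$ by
$m^{-2}$ times a power of $\ln m$. The function $F$ is H\"older continuous on
$[0,\infty)$ with exponent $9/10$, and
\[
 \sum|\nu_k'-\nu_k|^{9/10}\le\Big(\sum|\nu_k'-\nu_k|\Big)^{1/2}
 \Big(\sum|\nu_k'-\nu_k|^{4/5}\Big)^{1/2}.
\]
With (\ref{eq:nu}), the change of $a^2S_{ent}$ is at most $m^{-1}$ times a
power of $\ln m$.

{\it Angular momentum.} Define $\cN(\zeta)$ and $J(\zeta)$ by (\ref{eq:ENJ})
with the deformed operators and $\tau=s$. They are holomorphic in
$|\zeta|<\zeta_0/R$. At $\zeta=0$ the integrands are odd in $s$. Transposition
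reverses the signs of $\ell$ and $\nabla$, and so maps $V(\zeta)$, $B(\zeta)$
to $V(-\zeta)$, $B(-\zeta)$. Hence
\begin{equation}
 J(0)=\cN(0)=0\ ,\qquad\cN(-\zeta)=\cN(\zeta)\ . \label{eq:parity}
\end{equation}
Lemma~\ref{lem:wall} gives $|J'(\zeta)-J(\zeta)|\lesssim R^{-3}\ln m$. If
$R\le\zeta_0$, the Schwarz lemma improves this to $R^{-2}\ln m$ at $\zeta=1$.
If $R>\zeta_0$ we use case (i) directly, since then $R^{-3}\lesssim R^{-2}$.
Multiplication by $a^2$ gives the claim.

{\it Charge.} Split $z=s-iB(\zeta)$ in (\ref{eq:ENJ}). On the inner shells
$\|B(\zeta)D_s^{-1}\|\lesssim1/m$, so the second part contributes
$\lesssim R^{-2}m^{-1}\ln m$ to $\cN'(\zeta)-\cN(\zeta)$. For the first part
put $\Psi(s,\tau)=\Tr[K(G'-G)_{in}]$, formed with $P(s,\tau,\zeta)$. This is
even in $s$, so the contribution is
\[
 \int_0^\infty\frac{ds}{\pi i}\,s\,[\Psi(s,s)-\Psi(s,-s)]\ .
\]
The function $\Psi$ is holomorphic in $|\tau|<1+s$, where
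$|\Psi|\lesssim R^{-2}\Lambda_sm^{-\epsilon}\langle s\rangle^{-4}$. The
Schwarz lemma in $\tau$ gives the difference an extra factor $s/(1+s)$.
Therefore
\[
 |\cN'(\zeta)-\cN(\zeta)|\lesssim R^{-2}\left(\int_0^1s\,m^{-cs}ds+m^{-c}
 +\frac{\ln m}{m}\right)\lesssim\frac1{R^2\ln^2m}\ .
\]
By (\ref{eq:parity}) the left side has a double zero at $\zeta=0$. If
$R\le\zeta_0$, the Schwarz lemma in $\zeta$ removes the factor $R^{-2}$ at
$\zeta=1$. If $R>\zeta_0$, that factor is bounded. We then use case (i),
without the extra factor $s$, and $\int_0^1m^{-cs}ds\lesssim1/\ln m$.
\end{proof}

\subsection{A fixed number of shells}

\begin{lemma}\label{lem:fixed}
For fixed $m$ and $a\to0$, the limits (\ref{eq:main}) hold with the constants
of the chain of $m$ sites.
\end{lemma}

\begin{proof}
We use three standard facts about matrix-valued semiclassical
pseudodifferential operators on a closed surface, with parameter
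$a$~\cite{semiclassical}.
\begin{itemize}
\item Orders add and principal symbols multiply under composition.
\item If an operator of order $2$ has a principal symbol whose inverse exists
everywhere and is $O(\langle\xi\rangle^{-2})$, then for small $a$ it has an
inverse of order $-2$ in the calculus.
\item For an operator of order less than $-2$, $a^2$ times the trace tends to
the integral of the trace of the principal symbol against
$dA\,d^2\xi/(2\pi)^2$.
\end{itemize}

{\it Energy.} At fixed $m$ all shells approach the horizon, and $B$ has
vanishing principal symbol. The principal symbol of $P$ is thus $\sP$ with
$v=|\xi|^2$, and similarly for $P^\lambda$. The operators under the traces in
the energy formulas have order $-4$. The third fact gives their limits for
each $s$, and (\ref{eq:Gbound}) allows integration over $s$ and $\lambda$.

{\it Entropy.} We claim that for each integer $l\ge1$ the moment
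$a^2\sum_k\nu_k^l$ tends to the corresponding integral over the Rindler modes.
By (\ref{eq:Gamma}) and $\Gamma_0^2=1$, it is a sum of traces of products in
which each $\Gamma_0$ stands, cyclically, between factors $\hat\Gamma$. By
(\ref{eq:X}) it therefore enters as $D^{-1/2}\Gamma_0D^{-1/2}$.

Truncate the integral (\ref{eq:C}) for $C_0$ at $s_0$. This changes
$\sgn(\sigma h_{in})$ by a function of $\sigma h_{in}$ which is bounded by
$|t|/s_0$ at the argument $t$. The operator $\sigma h_{in}$ is uniformly
bounded from $\mathcal H^1\oplus\mathcal H^0$ to
$\mathcal H^0\oplus\mathcal H^{-1}$. Hence $D^{-1/2}\Gamma_0D^{-1/2}$ changes
by $O(1/s_0)$ in norm, and the moment changes by $O(1/s_0)$ uniformly in $a$.
The same holds for the Rindler integral. After truncation the moment is a
multiple integral, dominated by (\ref{eq:Gbound}), of traces of operators of
order at most $-4$. The third fact proves the claim.

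By (\ref{eq:nu}) all $\nu_k$ lie in a fixed interval. On it
$F(\nu)/\nu^{4/5}$ is continuous and vanishes at zero. So for any
$\varepsilon>0$ there is a polynomial without constant term which differs
from $F$ by at most $\varepsilon\nu^{4/5}$. The resulting error is
$O(\varepsilon)$, by (\ref{eq:nu}) for the sum and by $\nu_k=O(v^{-2})$ for
the integral. This proves the limit for $S_{ent}$.

{\it Charge and angular momentum.} Put $\zeta=b/a$ and
\[
 \Phi_a(b)=a^2\cN(b/a)\ ,\qquad\Theta_a(b)=a^3J(b/a)\ .
\]
By (\ref{eq:Gbound}) these holomorphic functions are bounded, uniformly in
$a$, on the fixed disc $|b|<\zeta_0/m$. With this scaling the background
fields enter the principal symbol. It is that of the chain in Section 4 with
\[
 v=|\xi-be\cA|^2\ ,\qquad\beta=b^2eu+bw\,\eta\cdot(\xi-be\cA)\ ,
\]
all fields being evaluated at $\rho=0$. For small real $b$ the three facts
apply. After shifting $\xi$ by $be\cA$ they give
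\begin{align*}
 \Phi_a(b)&\to\oint dA\int\frac{d^2\xi}{(2\pi)^2}\,
  q\big(|\xi|^2,\,b^2eu+bw\,\eta\cdot\xi\big)\ ,\\
 \Theta_a(b)&\to\oint dA\int\frac{d^2\xi}{(2\pi)^2}\,\eta\cdot(\xi+be\cA)\,
  q\big(|\xi|^2,\,b^2eu+bw\,\eta\cdot\xi\big)\ .
\end{align*}
For small complex $b$ the function $q$ in these integrals is holomorphic and
$O(\langle\xi\rangle^{-4})$, so we may expand under the integral sign. By
(\ref{eq:q}), (\ref{eq:JQ}) and angular averaging, the two limits are
\[
 4\pi\sav{\varpi}\,eQ_H\,b^2+O(b^3)\ ,\qquad
 8\pi\sav{v\varpi}\,J_H\,b+O(b^2)\ .
\]
By Vitali's theorem the Taylor coefficients of $\Phi_a$ and $\Theta_a$
converge to those of the limits. The physical background is $b=a$. Using
(\ref{eq:parity}) and the uniform bound on the disc, we obtain
\begin{align*}
 Q_{ent}&=e\,a^{-2}\Phi_a(a)=\tfrac e2\,\partial_b^2\Phi_a(0)+O(a^2)\to c_Qe^2Q_H\ ,\\
 a^2J_{ent}&=a^{-1}\Theta_a(a)=\partial_b\Theta_a(0)+O(a)\to c_JJ_H\ .
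\end{align*}
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Fix a large $m_0$. Any $m\ge m_0$ is reached from $m_0$ by doublings followed
by one shorter step. Since $R\le L$, only a bounded number of these steps
have $R>\zeta_0$. Summing Lemma~\ref{lem:step} over the steps shows that each
left side in (\ref{eq:main}) differs from its value at $m_0$ by
$O(1/\ln m_0)$, uniformly in $a$ and $m$.

Apply this to one background with $eQ_HJ_H\ne0$ and use
Lemma~\ref{lem:fixed}. It follows that $c_Q$ and $c_J$ are bounded in $m$,
which was left open in Section 4. For a general background, first take the
limit in the theorem, using Lemma~\ref{lem:fixed} at $m_0$, and then let
$m_0\to\infty$.\hfill$\Box$

\section{Entanglement thermodynamics in Kerr-Newman spacetime}

Consider a subextremal Kerr-Newman hole of mass $M$ and outer radius $r_+$,
and write the Boyer-Lindquist radius as $r=M+(r_+-M)\cosh\chi$. The metric of
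a slice of constant $t$ is smooth across $\chi=0$, and the lapse is
$\sinh\chi$ times a smooth positive function. The frame-dragging frequency
and the co-rotating electric potential are constant on the horizon and smooth
in $r$. They therefore differ from their horizon values $\Omega_H$ and
$\Phi_H$ by $O(\chi^2)$. Passing to co-rotating Gaussian normal coordinates
and shifting the potential by a constant, we get the form (\ref{eq:metric}).
So Theorem~\ref{thm:main} applies for all sufficiently small fixed $L$.

For a Reissner-Nordstr\"om hole
$\kappa A_H=4\pi\sqrt{M^2-Q_H^2}$. This is the charge dependence of the
energy found numerically in Ref.~\cite{MSK}. The two new laws supply the
remaining terms of the Smarr formulas:
\begin{align}
 \frac{a^2E_{ent}}{4\pi c_E}+\Phi_H\frac{Q_{ent}}{e^2c_Q}&\to M
 &&\mbox{(Reissner-Nordstr\"om)}\ ,\\
 \frac{a^2E_{ent}}{4\pi c_E}+2\Omega_H\frac{a^2J_{ent}}{c_J}&\to M_H
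 &&\mbox{(Kerr-Newman)}\ .
\end{align}
For Kerr, $M_H$ and $J_H$ are the total mass and angular momentum.

Under a rescaling of the background at fixed $a$, the leading terms of
$E_{ent}$ and $S_{ent}$ are homogeneous of degrees one and two. The relation
$dE_{ent}=T_{ent}dS_{ent}$ of Ref.~\cite{MSK} then gives
$T_{ent}=E_{ent}/2S_{ent}$, which is also the ratio studied in
Refs.~\cite{CS,BCLM}. For every background covered by Theorem~\ref{thm:main},
\begin{equation}
 \frac{T_{ent}}{T_{BH}}\to\frac{\pi c_E}{c_S}\ .
\end{equation}
This proves the universality observed in Ref.~\cite{CS} and extends it to
rotating holes. Ref.~\cite{BCLM} conjectures the value $1$ for $n=1$,
$\delta=\frac12$ and the energy $E^{(1)}_{ent}$. The conjecture is false.

\begin{theorem}
For $n=1$ and $\delta=\frac12$ one has $\pi c_E^{(1)}/c_S>1.03$.
\end{theorem}

\begin{proof}
We work at finite $m\ge2$ and obtain a bound independent of $m$. Put
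$\omega^2=2+v$. Then $(W^2)_{11}=\omega^2$, $(W^2)_{22}=4\omega^2$ and
$(W^2)_{12}=-3/\sqrt2$. All entries of $(s^2+W^2)^{-1}$ are positive, and its
$(1,2)$ entry is at least $(3/\sqrt2)(s^2+\omega^2)^{-1}(s^2+4\omega^2)^{-1}$.
For $k\ge2$, integrating the $(1,k)$ entry against $ds/\pi$ and $s^2ds/\pi$
gives $(W^{-1})_{1k}$ and $-W_{1k}$. Therefore
\[
 4N(N+1):=W_{11}(W^{-1})_{11}-1=-\sum_{k\ge2}W_{1k}(W^{-1})_{k1}
 \ge\frac1{4\omega^4}\ ,
\]
where we kept only $k=2$. Since $\omega^4\ge4$, this implies
$N\ge N_0:=1/(17\omega^4)$.

The inner part is one complex oscillator of frequency $\omega$, so
\[
 2\pi c_E^{(1)}=\int_0^\infty\frac{W_{11}+\omega^2(W^{-1})_{11}-2\omega}4\,dv
 \ge\int_0^\infty\omega N\,dv\ .
\]
The entropy (\ref{eq:S}) is concave in $N$. Its tangent at $N_0$ gives
\[
 F\le\ln(1+N_0)+N\ln(1+1/N_0)\le N_0+N\ln(18\omega^4)\ .
\]
The function $\pi\omega-1.03\ln(18\omega^4)$ is positive at $\omega=\sqrt2$
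and increases from there, so we may replace $N$ by $N_0$ in its coefficient:
\begin{align*}
 2\pi\big(\pi c_E^{(1)}-1.03\,c_S\big)
 &\ge\int_0^\infty N_0\big[\pi\omega-1.03\big(1+\ln(18\omega^4)\big)\big]dv\\
 &=\frac1{17}\left[\pi\sqrt2-1.03\,\frac{3+\ln72}2\right]>0\ .
\end{align*}
\end{proof}

\section{Conclusion}

The ground state of a radially discretized scalar field carries all four
quantities $A_H$, $\kappa A_H$, $J_H$ and $Q_H$ in the first few shells
outside a stationary horizon. The shape, rotation and charge of the horizon,
the mass of the field and the position of the mirror drop out of the
coefficients. The entropy, energy and angular momentum all scale as $a^{-2}$,
whereas the charge has a finite limit. The coefficients do depend on the
lattice through $n$ and $\delta$, and the continuum limit does not by itself
make $T_{ent}$ equal to $T_{BH}$.

Two extensions remain. Exactly extremal horizons lie at infinite proper
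distance and are not of the form (\ref{eq:metric}). The behavior of $c_Q$ at
large $n$ is also of interest. Freezing the coefficients of the chain near
the boundary suggests $c_Q\sim(\ln n)/6\pi$, which would match the one-loop
charge renormalization of scalar electrodynamics. We have not proved this
asymptotic formula.

\begin{thebibliography}{99}
\bibitem{BH}
J. D. Bekenstein, Phys. Rev. D{\bf 7}, 2333 (1973);
S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{BCH}
J. M. Bardeen, B. Carter and S. W. Hawking, Commun. Math. Phys. {\bf 31}, 161
(1973).
\bibitem{BKLS}
L. Bombelli, R. K. Koul, J. Lee and R. D. Sorkin, Phys. Rev. D{\bf 34}, 373
(1986); M. Srednicki, Phys. Rev. Lett. {\bf 71}, 666 (1993).
\bibitem{MSK1}
S. Mukohyama, M. Seriu and H. Kodama, Phys. Rev. D{\bf 55}, 7666 (1997).
\bibitem{MSK2}
S. Mukohyama, M. Seriu and H. Kodama, Thermodynamics of entanglement in
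Schwarzschild spacetime, gr-qc/9712018.
\bibitem{MSK}
S. Mukohyama, M. Seriu and H. Kodama, Entanglement thermodynamics,
gr-qc/9802028.
\bibitem{CS}
S. M. Chandran and S. Shankaranarayanan, One-to-one correspondence between
entanglement mechanics and black hole thermodynamics, arXiv:2010.03418.
\bibitem{BCLM}
A. Belfiglio, S. M. Chandran, O. Luongo and S. Mancini, Horizon entanglement
area law from regular black hole thermodynamics, arXiv:2407.03775, Sec.~IV.
\bibitem{rotating}
M.-H. Lee and J. K. Kim, Phys. Lett. A{\bf 212}, 323 (1996);
R. B. Mann and S. N. Solodukhin, hep-th/9604118;
V. P. Frolov and D. V. Fursaev, gr-qc/9907046.
\bibitem{KZ}
C. Klein and J. Zahn, Phys. Rev. D{\bf 104}, 025009 (2021).
\bibitem{mirror}
V. P. Frolov and K. S. Thorne, Phys. Rev. D{\bf 39}, 2125 (1989);
see also B. S. Kay and R. M. Wald, Phys. Rep. {\bf 207}, 49 (1991).
\bibitem{HSH}
A. S. Holevo, M. Sohma and O. Hirota, Phys. Rev. A{\bf 59}, 1820 (1999).
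\bibitem{PC}
I. Peschel and M.-C. Chung, J. Phys. A{\bf 32}, 8419 (1999).
\bibitem{Simon}
B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005).
\bibitem{CT}
J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{semiclassical}
M. Zworski, {\it Semiclassical Analysis} (AMS, 2012), Ch.~14;
S. Dyatlov and M. Zworski, {\it Mathematical Theory of Scattering Resonances}
(AMS, 2019), App.~E;
M. Dimassi and J. Sj\"ostrand, {\it Spectral Asymptotics in the
Semi-Classical Limit} (Cambridge, 1999), Ch.~9.
\end{thebibliography}
\end{document}
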